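\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mbE}{\mathbb E}
\newcommand{\mbR}{\mathbb R}

\title{On learning without the target distribution\\ in nonparametric domain adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In regression under covariate shift, the minimax risk depends on the target distribution, and in general so must an estimator that attains it. We show that for the classical smoothness classes the estimator need not. For H\"older, Sobolev and Besov balls on $[0,1]^d$, with integrability index $1\le p\le\infty$ and smoothness $s>d/p$, we construct an estimator that uses neither the target distribution nor $s$. Its risk is within a factor $\log^4N$ of the minimax risk for every design of $N$ points and for all target distributions simultaneously. No density, overlap or regularity condition is imposed. The minimax risk is identified, to the same accuracy, with a localized modulus of continuity. If $s\le1$ or $s\ge d/2$, the estimator also comes within a factor $\log^6N$ of an oracle that knows both covariate distributions. Any polynomial synergy between source and target data is then obtained without estimating either distribution. Two impossibility results delimit the theorem. Unlike under a regular design, adapting to both $s$ and $p$ can cost a power of the sample size. For a class of linear functions in high dimension, so can ignorance of the target distribution.
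\end{abstract}

\section{Introduction}

Suppose that $n$ observations with covariates from a source distribution $P$ and $n_T$ observations with covariates from a target distribution $Q$ follow the same regression model
\[
Y=f(X)+\epsilon,\qquad X\in[0,1]^d .
\]
The function $f$ lies in a class $\mcF$, and an estimator $\hat f$ is judged by the risk $\mbE\int(\hat f-f)^2dQ$. We study how small this risk can be, and what one has to know about $P$ and $Q$ to make it that small.

For H\"older smoothness at most one, \citet{KM} and \citet{PMW} found minimax rates over families of pairs $(P,Q)$. \citet{SZ} showed that least squares over univariate Lipschitz functions adapts to the local mass of the design. \citet{ZY} determined the rate for univariate H\"older classes and densities with polynomial zeros. They identified a synergistic learning phenomenon (SLP), in which the two samples together give a faster rate than either gives alone; see also \citet{XZY}. Their densities are known, or known up to finitely many parameters, and they leave open the case of general multivariate families with densities that would have to be estimated nonparametrically. \citet{Zam} treats multivariate H\"older classes of order at most one under a local mass condition, and \citet{WDM} treat targets concentrated near a manifold.

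In these works it is enough to estimate $f$ well at each point separately. That is no longer so for Sobolev and Besov classes, where the roughness of $f$ can be concentrated wherever $Q$ has its mass. For the Sobolev class $H^s$ and a uniform design, the best bandwidth is $n^{-1/(2s+d)}$ if $Q$ is uniform and $n^{-1/(2s)}$ if $Q$ is a point mass. Under a regular design, wavelet thresholding and locally adaptive kernels resolve this conflict up to logarithms \citep{DJKP,LMS}. For irregular designs, \citet{APS} handle univariate Besov classes with a known design density having finitely many zeros and a uniform target. \citet{PWX} find the minimax risk over ellipsoids for arbitrary pairs, with an estimator that depends on the pair. \citet{Wang} uses unlabelled target covariates to tune kernel ridge regression. Two questions remain.
\begin{enumerate}
\item What is the minimax risk over a multivariate Sobolev or Besov ball for an arbitrary pair $(P,Q)$?
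\item Do $Q$ and $P$ have to be known, or estimated, in order to attain it?
\end{enumerate}

We answer the first question up to logarithmic factors by a localized modulus of continuity. Our main result concerns the second. With $N=n+n_T$, there is an estimator $\hat f$, computed from the labelled data alone, such that
\[
\sup_{f\in\mcF}\mbE\|\hat f-f\|_{L_2(Q)}^2\le C(\log N)^4\,\inf_{\tilde f}\sup_{f\in\mcF}\mbE\|\tilde f-f\|_{L_2(Q)}^2 .
\]
Here the expectations are conditional on the covariates. The inequality holds for every configuration of the covariates, every $Q$ and every smoothness $s$ in a given range, although $\tilde f$ may depend on $Q$ and $s$. If $s\le1$ or $s\ge d/2$, it also holds unconditionally, with $(\log N)^6$, against estimators that know both $P$ and $Q$. The distributions may have atoms, lie on manifolds or fractals, or be mutually singular.

The difficulty is that for $s>1$ the value of $f$ at a point can be encoded in the fine geometry of design points some distance away. We therefore let the design select a few linear contrasts in each dyadic cube. We then show that any smooth function invisible to these contrasts is a sum of $O(\log N)$ functions, each of which generates a hard hypercube of hypotheses. This decomposition does not involve $Q$.

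Several earlier ideas enter the proof. Estimators defined by many linear constraints on the residuals go back to \citet{Nem}; see also \citet{GLM,JN}. The duality between linear contrasts and moduli of continuity is that of \citet{Don}. Gluing local extensions by a partition of unity is the method of Whitney extension theory \citep{Fef,FIL}. Our telescoping across scales resembles the operator-adapted wavelets of \citet{Owh}.

Section~\ref{sec:pro} sets up the problem. Section~\ref{sec:rate} proves the main results and works out the SLP in dimension $d$. Section~\ref{sec:lim} gives the impossibility results, and Section~\ref{sec:con} concludes. Two technical lemmas are in the Appendix.

\section{Problem Formulation}\label{sec:pro}

We observe $N\ge2$ independent pairs $(X_i,Y_i)$ with $X_i\sim P_i$ and $Y_i=f(X_i)+\epsilon_i$. The errors are $N(0,\sigma^2)$, independent of the covariates, with $0<\sigma\le\overline\sigma$. The $P_i$ and $Q$ are arbitrary probability measures on $[0,1]^d$. The \emph{design measure} is
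\[
\mu=P_1+\dots+P_N .
\]
Domain adaptation is the case $\mu=nP+n_TQ$. Conditioning on the covariates gives another instance of the same model, with design measure $\hat\mu=\sum_i\delta_{X_i}$. We write $\|g\|_{\nu,A}^2=\int_Ag^2d\nu$, and omit $A$ when it is the whole space.

\subsection{Smoothness classes}

Fix $1\le p\le\infty$ and $d/p<\underline s\le\overline s$. For $s\in[\underline s,\overline s]$ put $\tau=s-d/p$. Take a compactly supported orthogonal wavelet basis on $\mbR^d$ of class $C^r$, with $r>\overline s$. We normalize it in the supremum norm, so that the scaling functions of level $j$ are $\varphi(2^jx-k)$, and likewise for the wavelets. Let $\alpha_j(g)$ and $c_l(g)$ be the sequences of scaling coefficients of level $j$ and of wavelet coefficients of level $l$. Define
\[
\|g\|_{s,\infty}=\max\Big\{\|\alpha_0(g)\|_p,\ \sup_{l\ge0}2^{l\tau}\|c_l(g)\|_p\Big\},\qquad
\|g\|_{[j]}=2^{j\tau}\|\alpha_j(g)\|_p+\sum_{l\ge j}2^{l\tau}\|c_l(g)\|_p .
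\]
Then $\|\cdot\|_{s,\infty}$ and $\|\cdot\|_{[0]}$ are equivalent to the norms of $B^s_{p,\infty}$ and $B^s_{p,1}$ \citep{Mey}, and $\|g\|_{[j]}=2^{j\tau}\|g(2^{-j}\cdot)\|_{[0]}$.

A class $\mcF$ is \emph{of type $(s,p)$} if, for some $0<\kappa_0\le\kappa$ and after restriction to $[0,1]^d$,
\[
\{g:\|g\|_{[0]}\le\kappa_0\}\subset\mcF\subset\{g:\|g\|_{s,\infty}\le\kappa\}.
\]
This covers the H\"older balls (with $p=\infty$), the Sobolev balls $W^{s,p}$, and the Besov balls $B^s_{p,q}$ for all $1\le q\le\infty$.

Constants $c,C$ may depend on $d,p,s,\underline s,\overline s,\kappa_0,\kappa,\overline\sigma$ and the wavelet. They never depend on $N$, the $P_i$ or $Q$. The symbol $\asymp$ denotes equality up to such constants.

\subsection{Minimax risks}

The benchmark is
\[
R_Q(\mcF;\mu)=\inf_{\tilde f}\sup_{f\in\mcF,\ 0<\sigma\le\overline\sigma}\mbE\|\tilde f-f\|_Q^2 ,
\]
where $\tilde f$ may depend on $\mcF$, $Q$ and $P_1,\dots,P_N$. The notation is justified by the fact that our bounds involve the $P_i$ only through $\mu$.

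For a dyadic cube $I$, let $I^*$ be the concentric open cube with three times the side. Let $\mcD_j$ be the set of dyadic cubes of side $2^{-j}$ for which $I^*$ meets $[0,1]^d$. Fix a smooth $\chi\ge0$, supported in $(-1,2)^d$ and positive on $[0,1]^d$, whose integer translates sum to one. Let $\chi_I$ be its copy rescaled to $I$. Then $\sum_{I\in\mcD_j}\chi_I=1$ on $[0,1]^d$.

Call $g$ \emph{admissible at level $j\ge0$} if
\begin{equation}\label{eq:adm}
\|g\|_{[j]}\le1\qquad\text{and}\qquad\|g\|_{\mu,I^*}\le1\quad\text{for every }I\in\mcD_j .
\end{equation}
The first condition says that $g$ is smooth, and small enough to be cut into pieces of size $2^{-j}$. The second says that no single piece can be detected reliably. The \emph{localized modulus of continuity} is
\[
\Omega(\mu,Q)=\sup\{\|g\|_Q:\ g\text{ is admissible at some level}\}.
\]
Level $0$ alone gives the usual two-point modulus. Admissible functions are uniformly bounded, and a small multiple of $N^{-1/2}\sum_{I\in\mcD_0}\chi_I$ is admissible. Hence
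\begin{equation}\label{eq:triv}
cN^{-1/2}\le\Omega(\mu,Q)\le C .
\end{equation}

\section{Transfer Learning Rate}\label{sec:rate}

\subsection{Minimax lower bounding}

\begin{theorem}\label{thm:low}
For every class $\mcF$ of type $(s,p)$, all $P_1,\dots,P_N$ and every $Q$,
\[
R_Q(\mcF;\mu)\ge c\,\Omega(\mu,Q)^2 .
\]
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm:low}.}
Let $g$ be admissible at level $j$. Split $\mcD_j$ into $3^d$ groups, in each of which the cubes $I^*$ are disjoint. For one group $\mathcal G$,
\[
\sum_{I\in\mathcal G}\|\chi_Ig\|_Q^2\ge9^{-d}\|g\|_Q^2 .
\]
For $z\in\{\pm1\}^{\mathcal G}$ put $f_z=c_0\sum_{I\in\mathcal G}z_I\chi_Ig$. By Lemma~\ref{lem:atom}(i) and (ii), every $f_z$ lies in $\mcF$ if $c_0$ is small. Take also $c_0\le\overline\sigma/2$ and $\sigma=\overline\sigma$.

Changing one sign $z_I$ changes the law of the data by a Kullback--Leibler divergence of $2c_0^2\|\chi_Ig\|_\mu^2/\overline\sigma^2\le1/2$. The total variation distance is therefore at most $1/2$. For $x\in I^*$, the two values of $f_z(x)$ are $\pm c_0\chi_I(x)g(x)$. So, for any estimator, the average over $z$ of $\mbE(\tilde f(x)-f_z(x))^2$ is at least $\frac12c_0^2\chi_I(x)^2g(x)^2$. Integrate with respect to $Q$ and take the supremum over $g$. \qed

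\subsection{Minimax upper bounding}

Put $J=\lceil(\log_2N)/(\underline s-d/p)\rceil$, so that $J\asymp\log N$ and $2^{-J\tau}\le1/N$. Let $V$ be the span of those scaling functions of level $0$ and wavelets of level below $J$ whose supports meet $[0,1]^d$. Let $\mathcal S$ be the grid of points $\underline s+i/J$, $i=0,1,\dots$, in $[\underline s,\overline s]$.

Fix $s'\in\mathcal S$, $0\le j\le J$ and $I\in\mcD_j$. On $I^*$, a function $g\in V$ has a coarse part and a fine part, which we record as follows.
\begin{itemize}
\item $\alpha_I(g)$ is the vector of coefficients of the level-$j$ scaling functions whose supports meet $I^*$. Its length is at most a constant $D$.
\item $|g|_I$ is the $\ell_p$ norm of the coefficients of the wavelets of levels $l\ge j$ whose supports meet $I^*$, each multiplied by $2^{l(s'-d/p)}$.
\end{itemize}
The next lemma supplies contrasts $u_i$ that measure the coarse part. It also supplies nearly undetectable functions $g_i$, which show that the coarse part cannot be measured much better.

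\begin{lemma}\label{lem:test}
Let $0<L\le1$. There are at most $D$ triples $(g_i,\Lambda_i,u_i)$ with the following properties. Each $g_i$ lies in $V$, each $\Lambda_i$ is a linear functional on $V$, and each $u_i$ is a function with $|u_i|\le1$ and $\|u_i\|_\mu\le1$. For all $g\in V$:
\begin{itemize}
\item[(a)] $\alpha_I(g)=\sum_i\Lambda_i(g)\,\alpha_I(g_i)$;
\item[(b)] $|g_i|_I\le L$ and $\|g_i\|_{\mu,I^*}\le C$;
\item[(c)] $|\Lambda_i(g)|\le|\int u_ig\,d\mu|+\|\alpha_I(g)\|_\infty+|g|_I/L$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:test}.}
Let $U$ be the set of functions $u$ that vanish outside $I^*$ and satisfy $|u|\le1$ and $\|u\|_\mu\le1$. Define two seminorms on $V$ by
\[
\nu_1(g)=\|\alpha_I(g)\|_\infty+|g|_I/L,\qquad \nu_2(g)=\sup_{u\in U}\int ug\,d\mu .
\]
Give $\alpha_I(V)$ the quotient norm $\|\alpha\|=\min\{\nu_1(g)+\nu_2(g):\alpha_I(g)=\alpha\}$. Choose an Auerbach basis for it, that is, a basis of unit vectors whose coordinate functionals have norm one. Let $g_i$ be a minimizer for the $i$th basis vector, and let $\Lambda_i(g)$ be the $i$th coordinate of $\alpha_I(g)$. This gives (a), together with
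\[
\nu_1(g_i)+\nu_2(g_i)=1,\qquad|\Lambda_i|\le\nu_1+\nu_2 .
\]

The set $U$ is convex and weakly compact in $L_2(\mu)$. So the functionals $g\mapsto\int ug\,d\mu$, $u\in U$, form the compact convex subset of $V^*$ with support function $\nu_2$. Support functions add under Minkowski addition. Therefore $\Lambda_i$ is the sum of one such functional, which defines $u_i$, and a functional dominated by $\nu_1$. This is (c).

Finally, $\nu_1(g_i)\le1$ gives $|g_i|_I\le L$. It also gives $|g_i|\le C_1$ on $I^*$, because $L\le1$ and $s'>d/p$. Put $m=\|g_i\|_{\mu,I^*}$. The function $g_i1_{I^*}/\max(m,C_1)$ lies in $U$, so $m^2\le\max(m,C_1)$. This proves (b). \qed

\medskip
Apply the lemma for all $s'\in\mathcal S$, $0\le j\le J$, $I\in\mcD_j$ and $L\in\{1,2^{-1},\dots,2^{-Jd}\}$. Let $\mathcal U$ be the set of all the resulting contrasts. It has at most $N^C$ elements. For a large constant $C_0$, call $g\in V$ \emph{feasible for $s'$} if
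\begin{equation}\label{eq:est}
\|g\|_{s',\infty}\le\kappa,\qquad
\max_{u\in\mathcal U}\Big|\sum_{i=1}^Nu(X_i)Y_i-\int ug\,d\mu\Big|\le C_0\log N .
\end{equation}
In the spirit of \citet{Lep}, take the largest $s'\in\mathcal S$ for which a feasible function exists. Let $\hat f_\mu$ be the feasible function whose coefficient vector has the smallest Euclidean norm. If there is no feasible function, put $\hat f_\mu=0$.

Once $\mathcal U$ is given, \eqref{eq:est} is a convex problem of size polynomial in $N$. The estimator depends on $\mu,p,\underline s,\overline s,\kappa,\overline\sigma$, but not on $Q$ or $s$. When $\mu=\hat\mu$, the finite-dimensional choices in Lemma~\ref{lem:test} are made measurably in the covariates.

\begin{theorem}\label{thm:up}
Let $s\in[\underline s,\overline s]$ and $\|f\|_{s,\infty}\le\kappa$. With probability at least $1-N^{-2}$,
\[
\|\hat f_\mu-f\|_Q\le C(\log N)^2\,\Omega(\mu,Q)\qquad\text{simultaneously for all }Q .
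\]
Consequently $\mbE\|\hat f_\mu-f\|_Q^2\le C(\log N)^4\,\Omega(\mu,Q)^2$ for every $Q$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm:up}.}
Choose $s'\in\mathcal S$ with $s-1/J<s'\le s$. The seminorms $|\cdot|_I$ below refer to $s'$. At levels $l\le J$, the weights $2^{l(s'-d/p)}$ and $2^{l\tau}$ differ by a factor of at most $2$.

\emph{Step 1: the error is invisible to the contrasts.}
Let $f_J\in V$ be the truncated expansion of $f$. Then $|f-f_J|\le C/N$ on $[0,1]^d$. Since $f$ and each $u\in\mathcal U$ are bounded,
\[
\mbE e^{\pm u(X_i)Y_i}=\int e^{\pm uf+u^2\sigma^2/2}dP_i\le\exp\Big(\pm\int uf\,dP_i+C\int u^2dP_i\Big).
\]
Since $\|u\|_\mu\le1$, it follows that $|\sum_iu(X_i)Y_i-\int uf\,d\mu|$ exceeds $y$ with probability at most $2e^{C-y}$. Also $|\int u(f-f_J)d\mu|\le C$.

Take $C_0$ large; the choice can be made independently of $s$. Then $f_J$ is feasible for $s'$ with probability at least $1-N^{-2}$. On this event $\hat f_\mu$ is feasible for some value at least $s'$, and hence for $s'$. So for a constant $K$, the function $\Delta=\hat f_\mu-f_J\in V$ satisfies
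\begin{equation}\label{eq:delta}
\|\Delta\|_{s',\infty}\le K,\qquad\max_{u\in\mathcal U}\Big|\int u\Delta\,d\mu\Big|\le KJ .
\end{equation}
The rest of the proof is deterministic.

\emph{Step 2: local replacements.}
Fix $0\le j\le J$. By \eqref{eq:delta}, $\|\alpha_I(\Delta)\|_\infty\le C\|\Delta\|_\infty\le C$ and $|\Delta|_I\le KJ^{1/p}$. A wavelet of level at least $j$ meets a bounded number of the cubes $I^*$, $I\in\mcD_j$. Hence
\[
\big\|(|\Delta|_I)_{I\in\mcD_j}\big\|_p\le CJ^{1/p}.
\]
Let $L_I$ be the smallest element of $\{1,2^{-1},\dots,2^{-Jd}\}$ that is at least $|\Delta|_I/(KJ)$. Since $\mcD_j$ has at most $C2^{Jd}$ elements,
\begin{equation}\label{eq:L}
\big\|(JL_I)_{I\in\mcD_j}\big\|_p\le CJ^{1/p}+CJ\,2^{-Jd(1-1/p)}\le CJ^{1/p}.
\end{equation}
With the triples of Lemma~\ref{lem:test} for $(s',I,L_I)$, put
\[
E_I=\sum_i\Lambda_i(\Delta)\,g_i .
\]
By (c) and \eqref{eq:delta}, $|\Lambda_i(\Delta)|\le CJ$. By (a) and (b),
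\begin{equation}\label{eq:E}
\alpha_I(E_I)=\alpha_I(\Delta),\qquad|E_I|_I\le CJL_I,\qquad\|E_I\|_{\mu,I^*}\le CJ .
\end{equation}
Thus $E_I$ has the same coarse part as $\Delta$ and a small norm on the design. The function $\Delta$ itself need not have a small norm on the design.

\emph{Step 3: gluing.}
By the first identity in \eqref{eq:E}, $E_I-\Delta$ agrees on $I^*$ with a function $w_I$ that is a combination of the wavelets of levels $j,\dots,J-1$ meeting $I^*$. Moreover $|w_I|_I\le CJL_I$. Put
\[
W_j=\sum_{I\in\mcD_j}\chi_Iw_I,\qquad\text{so that }W_J=0 .
\]
The product of $\chi_I$ and a wavelet of level $l\ge j$ is an atom of level $l$. Lemma~\ref{lem:atom}, H\"older's inequality in $l$ and \eqref{eq:L} give
\begin{equation}\label{eq:W1}
\|W_j\|_{[j]}\le C\sum_{l=j}^{J-1}2^{l\tau}\Big\|\big(\|c_l(w_I)\|_p\big)_{I\in\mcD_j}\Big\|_p
\le CJ^{1-1/p}\big\|(|w_I|_I)_{I\in\mcD_j}\big\|_p\le CJ .
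\end{equation}
On $[0,1]^d$ we have $\Delta+W_j=\sum_{I\in\mcD_j}\chi_IE_I$. The star $I^*$ of a cube of level $j$ or $j-1$ meets a bounded number of the supports of these $\chi$'s. So the last bound in \eqref{eq:E} gives
\begin{equation}\label{eq:W2}
\|\Delta+W_j\|_{\mu,I^*}\le CJ\qquad\text{for every cube $I$ of level $j$ or $j-1$.}
\end{equation}

\emph{Step 4: telescoping.}
Write
\begin{equation}\label{eq:tel}
\Delta=(\Delta+W_0)+\sum_{j=0}^{J-1}(W_{j+1}-W_j).
\end{equation}
By \eqref{eq:W1} and Lemma~\ref{lem:atom}(i), $\|W_{j+1}-W_j\|_{[j]}\le CJ$. Since $W_{j+1}-W_j=(\Delta+W_{j+1})-(\Delta+W_j)$, the bound \eqref{eq:W2} gives $\|W_{j+1}-W_j\|_{\mu,I^*}\le CJ$ for all $I\in\mcD_j$. Hence $(W_{j+1}-W_j)/(CJ)$ is admissible at level $j$. Likewise $(\Delta+W_0)/(CJ)$ is admissible at level $0$, because $\|\Delta\|_{[0]}\le CJ$.

The decomposition \eqref{eq:tel} has $J+1$ terms and does not involve $Q$. So $\|\Delta\|_Q\le CJ^2\,\Omega(\mu,Q)$ for every $Q$. By \eqref{eq:triv}, the truncation error $C/N$ is absorbed. On the exceptional event the loss is bounded by a constant, so its contribution to the risk is absorbed as well. \qed

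\medskip\noindent\textbf{Remark.}
Theorems~\ref{thm:low} and~\ref{thm:up} hold, with the same estimator, when $\|\cdot\|_Q$ is replaced throughout by the $L_t(Q)$ norm, $1\le t\le\infty$. The upper bound uses only the triangle inequality in \eqref{eq:tel}. For the lower bound, the two-point argument shows that $\mbE|\tilde f(x)-f_z(x)|$, averaged over $z$, is at least $\frac12c_0\sum_{I\in\mathcal G}|\chi_Ig|(x)$. Minkowski's integral inequality completes the proof.

\subsection{Optimal transfer learning rate without the covariate distributions}

Write $\hat f=\hat f_{\hat\mu}$ for the estimator built from the observed covariates. It uses no information about any covariate distribution, and it does not distinguish source from target observations.

\begin{theorem}\label{thm:main}
Let $\mcF$ be of type $(s,p)$ with $s\in[\underline s,\overline s]$. The following hold for all $P_1,\dots,P_N$ and $Q$, and in particular for $\mu=nP+n_TQ$ with any pair $(P,Q)$.
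\begin{itemize}
\item[(I)] $c\,\Omega(\mu,Q)^2\le R_Q(\mcF;\mu)\le C(\log N)^4\,\Omega(\mu,Q)^2$.
\item[(II)] For every realization of the covariates and all $f\in\mcF$,
\[
\mbE\big[\|\hat f-f\|_Q^2\,\big|\,X_1,\dots,X_N\big]\le C(\log N)^4\,R_Q(\mcF;\hat\mu).
\]
\item[(III)] If $s\le1$ or $s\ge d/2$, and so for every $s$ when $d\le2$, then for all $f\in\mcF$,
\[
\mbE\|\hat f-f\|_Q^2\le C(\log N)^6\,R_Q(\mcF;\mu).
\]
\end{itemize}
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Part (I) combines Theorems~\ref{thm:low} and~\ref{thm:up}. Part (II) is the same combination with $P_i=\delta_{X_i}$. For (III), Theorem~\ref{thm:up} bounds the risk by $C(\log N)^4\,\mbE\,\Omega(\hat\mu,Q)^2$. By Lemma~\ref{lem:emp} and \eqref{eq:triv},
\[
\mbE\,\Omega(\hat\mu,Q)^2\le C(\log N)^2\,\Omega(\mu,Q)^2 .
\]
Now apply Theorem~\ref{thm:low}. \qed

\medskip
The synergistic acceleration rate of \citet{ZY} is the smaller of the two single-sample minimax risks divided by the two-sample minimax risk. By (I), for every pair and $n,n_T\ge2$ it equals
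\[
\frac{\min\{\Omega(nP,Q),\,\Omega(n_TQ,Q)\}^2}{\Omega(nP+n_TQ,\,Q)^2}
\]
within a factor $C(\log N)^4$. Under (III), a gain by a power of $N$ is realized by $\hat f$ whenever it is available to an oracle.

A logarithmic loss is to be expected in results of this kind. In the white noise model, it is unavoidable for adaptation to $s$ at a point \citep{Lep}. It is also unavoidable for simultaneous optimality under a uniform target and a point mass, when the two rates differ \citep{CLZ}.

\subsection{Sample size regions and the SLP in dimension $d$}

Let $Q$ be uniform and let $P$ have density of order $\|x\|_\infty^{a-d}$, with $a>d$. Constants in this subsection may also depend on $a$ and on the bounds for this density. Put
\[
a^*=d+\frac{d(2\tau+d)}{2s}=2d+\frac{d^2}{2s}\Big(1-\frac2p\Big),\qquad\gamma=\frac{2\tau+d}{2\tau+a}.
\]

\begin{corollary}\label{cor:slp}
Let $\mu=nP+n_TQ$. If $a<a^*$, then $\Omega(\mu,Q)^2\asymp N^{-2s/(2s+d)}$. If $a>a^*$, then
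\[
\Omega(\mu,Q)^2\asymp
\begin{cases}
n^{-\gamma}, & n_T\le n^\gamma,\\[2pt]
n_T^{-\frac{2s}{2s+d}}\,(n_T/n)^{\frac{d(2\tau+d)}{(2s+d)(a-d)}}, & n^\gamma\le n_T\le n,\\[2pt]
n_T^{-\frac{2s}{2s+d}}, & n_T\ge n .
\end{cases}
\]
\end{corollary}

\noindent\textbf{Proof of Corollary~\ref{cor:slp}.}
On the shell $S_\rho=[0,\rho]^d\setminus[0,\rho/2]^d$, the density of $\mu$ is of order $m_\rho=n\rho^{a-d}+n_T$. Put
\[
k_\rho=(m_\rho\rho^{2\tau+d})^{d/(2s+d)},\qquad v(\rho)=k_\rho/m_\rho .
\]
Let $\rho_0$ be the smallest dyadic $\rho\le1$ with $k_\rho\ge1$. Below, $\rho$ ranges over the dyadic numbers in $[\rho_0,1]$.

For a lower bound, choose $j$ with $(\rho2^j)^d\asymp k_\rho$. Add up the functions $c\,(2^{jd}/m_\rho)^{1/2}\chi_I$ over the cubes $I\in\mcD_j$ inside $[0,\rho]^d$. By Lemma~\ref{lem:atom}, the sum is admissible. Hence $\Omega^2\ge c\,v(\rho)$.

For an upper bound, let $g$ be admissible at level $j$. Put $k=\max\{1,(\rho2^j)^d\}$ and $b_I=\sup_I|g|$. At most $Ck$ cubes of $\mcD_j$ meet $S_\rho$, and each contributes at most $C\min(m_\rho^{-1},2^{-jd}b_I^2)$ to $\int_{S_\rho}g^2$. If $k\le k_\rho$, the total is at most $Cv(\rho)$.

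If $k>k_\rho$, put $t=\min(p,2)$. Use $\min(A,B)\le A^{1-t/2}B^{t/2}$, H\"older's inequality and $\|b\|_p\le C2^{-j\tau}$ to get
\[
\int_{S_\rho}g^2\le\frac{Ck}{m_\rho}\Big(\frac{k_\rho}{k}\Big)^{t(2s+d)/(2d)}\le Cv(\rho).
\]
The last step holds because $t(2s+d)\ge2d$.

The function $g$ is bounded in $B^\tau_{\infty,\infty}$. So on $[0,\rho_0]^d$ it is within $C\rho_0^\tau$ of a polynomial of degree below $r$. Equivalence of norms on polynomials gives
\[
\int_{[0,\rho_0]^d}g^2\le C\int_{S_{\rho_0}}g^2+C\rho_0^{2\tau+d}\le Cv(\rho_0).
\]
Thus $c\max_\rho v(\rho)\le\Omega^2\le C\sum_\rho v(\rho)$.

Up to constants, $v$ is an increasing power of $\rho$ below $(n_T/n)^{1/(a-d)}$. Above that point it is a power that increases if $a<a^*$ and decreases if $a>a^*$. The sum is therefore comparable to the maximum. Evaluating the maximum gives the stated orders. \qed

\medskip
So for $a>a^*$ and $n_T\asymp n^\theta$, the two samples improve on both single-sample risks by a power of $n$ exactly when $\gamma<\theta<1$. For $d=1$ and $p=\infty$, the threshold $a^*=2+1/(2s)$ and the exponents are those of \citet{ZY}. The case $d=1$, $n_T=0$ belongs to the setting of \citet{APS}.

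The likelihood ratio $dQ/dP$ has a finite second moment under $P$ exactly when $a<2d$. For $p<2$ we have $a^*<2d$. Hence, for such spatially inhomogeneous classes, the SLP can occur even though this moment is finite.

\section{Limits of Adaptation}\label{sec:lim}

Theorem~\ref{thm:main} requires $p$ to be given, and its proof uses the local nature of the class. Neither feature can be dropped. In this section $n_T=0$ and $P$ is known.

\subsection{Unknown integrability index}

Under a regular design, one estimator is nearly minimax over the whole Besov scale \citep{DJKP}. Under covariate shift this fails already for one H\"older ball and one Sobolev ball.

\begin{theorem}\label{thm:p}
Let $d=2$, and let $\mcF_1$ and $\mcF_2$ be of types $(3/2,\infty)$ and $(9/4,2)$. For every large $n$ there is a pair $(P,Q)$ such that
\[
\max_{i=1,2}R_Q(\mcF_i;nP)\le Cn^{-1/4},\qquad R_Q(\mcF_1\cup\mcF_2;nP)\ge cn^{-1/5}.
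\]
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm:p}.}
Put $t=n^{-1/10}$, $\lambda=t^3$ and $M=\lfloor t^{-2}\rfloor$. For $0\le i\le M$, let $T_i$ consist of the three points $(z_i-\lambda,0)$, $(z_i,w_i)$ and $(z_i+\lambda,0)$, where
\[
z_i=(3i+2)\lambda,\qquad w_0=\lambda^{5/4},\qquad w_i=\lambda^{3/2}\quad(i\ge1).
\]
Let $P$ put mass $1/3$ at the origin, $1/3$ uniformly on $T_0$, and $1/3$ uniformly on $T_1\cup\dots\cup T_M$. Let $Q$ be the point mass at $(0,t)$.

Both classes are bounded in $C^{5/4}$. Hence $f(0,t)=f(0,0)+t\,\partial_2f(0,0)+O(t^{5/4})$, and
\[
G_i:=\frac{2f(z_i,w_i)-f(z_i-\lambda,0)-f(z_i+\lambda,0)}{2w_i}=\partial_2f(0,0)-\frac{\delta_i}{2w_i}+O(t^{1/4}).
\]
Here $\delta_i=f(z_i-\lambda,0)-2f(z_i,0)+f(z_i+\lambda,0)$.

On $\mcF_1$ we have $|\delta_0|\le C\lambda^{3/2}$, so $G_0=\partial_2f(0,0)+O(t^{1/4})$.

On $\mcF_2$, consider the contribution of level $l$ of the wavelet expansion to $\|(\delta_i)_i\|_2$. If $2^l\lambda\le1$, each coefficient enters $O((2^l\lambda)^{-1})$ of the $\delta_i$, with weight $O((2^l\lambda)^2)$. The contribution is then at most $C(2^l\lambda)^{3/2}2^{-5l/4}$. If $2^l\lambda>1$, it is at most $C2^{-5l/4}$. Summing over $l$ gives $\|(\delta_i)_i\|_2\le C\lambda^{5/4}$. Therefore
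\[
M^{-1}\sum_{i\ge1}G_i=\partial_2f(0,0)+O(t^{1/4}+\lambda^{-1/4}M^{-1/2})=\partial_2f(0,0)+O(t^{1/4}).
\]

In each class, then, $f(0,t)$ is within $Ct^{5/4}$ of a linear combination $\sum_xv(x)f(x)$ over the support of $P$. Its unbiased estimator $n^{-1}\sum_iv(X_i)Y_i/P(\{X_i\})$ has variance at most $Cn^{-1}(1+t^2/w_1^2)\le Ct^3$. Both minimax risks are thus at most $Ct^{5/2}=Cn^{-1/4}$.

For the lower bound, let $\eta_i$ be copies of a smooth bump that equal $1$ at $(z_i,w_i)$ and are supported within distance $\lambda/2$ of that point. By Lemma~\ref{lem:atom}, for small $c$,
\[
f_1(x)=c\Big(x_2-\sum_{i\ge1}w_i\eta_i(x)\Big)\in\mcF_1,\qquad f_2=c\,w_0\eta_0\in\mcF_2 .
\]
These functions agree on the support of $P$ and differ by $ct$ at $(0,t)$. Every estimator has risk at least $c^2t^2/4$ at one of them. \qed

\subsection{Classes that are not local}

Adaptation to the target is not a consequence of convexity or symmetry. It fails for the unit ball of a bounded kernel.

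\begin{theorem}\label{thm:lin}
Let $m=\lceil n^{2/3}\rceil$. Let $\mcF$ be the class of functions $x\mapsto\langle\theta,x\rangle$, $\|\theta\|_2\le1$, on the unit ball of $\mbR^m$, and let $P$ be uniform on the standard basis. For large $n$ there is a family $\mathcal Q$ of targets such that $R_Q(\mcF;nP)\le Cn^{-2/3}$ for every $Q\in\mathcal Q$, whereas
\[
\inf_{\tilde f}\sup_{Q\in\mathcal Q}\sup_{f\in\mcF}\mbE\|\tilde f-f\|_Q^2\ge cn^{-1/3}\qquad(\sigma=\overline\sigma).
\]
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm:lin}.}
Put $\varepsilon^2=\overline\sigma^2m/(32n)$. For $\vartheta\in\{\pm m^{-1/2}\}^m$, let $Q_\vartheta$ be the law of $x=S\,(\zeta_k\vartheta_k)_{k\le m}$. Here $S$ is a uniform sign and the $\zeta_k$ are independent signs with mean $\varepsilon$. The second moment matrix of $Q_\vartheta$ is $\varepsilon^2\vartheta\vartheta^\top+(1-\varepsilon^2)I_m/m$.

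If $\vartheta$ is known, then $(m/n)\sum_iY_i\langle\vartheta,X_i\rangle$ is unbiased for $\langle\theta,\vartheta\rangle$, with variance at most $Cm/n$. Clip it to $[-1,1]$ and multiply by $\vartheta$. The resulting estimator of $\theta$ has risk at most $C\varepsilon^2m/n+4/m\le Cn^{-2/3}$.

For the lower bound, draw $\vartheta$ uniformly, take $\theta=\vartheta$, and draw a test point $x$ from $Q_\vartheta$. Then $x$, $S$ and $\zeta$ are independent. Also $\theta_k=S\zeta_kx_k$, and $f(x)=S\bar\zeta$ with $\bar\zeta=m^{-1}\sum_k\zeta_k$.

Condition on $x$ and on the design. Given $S=\pm1$, the blocks of responses at the different basis vectors are independent. Suppose the $k$th block has $n_k$ responses. Its law is $\frac{1\pm\varepsilon}2A_k+\frac{1\mp\varepsilon}2B_k$, where $A_k$ and $B_k$ are Gaussian laws with divergence $2n_k/(m\overline\sigma^2)$. For $\varepsilon\le1/2$, the $\chi^2$ divergence between the two mixtures is at most
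\[
4\varepsilon^2\int\frac{(dA_k-dB_k)^2}{dA_k+dB_k}\le\frac{16\varepsilon^2n_k}{m\overline\sigma^2}.
\]
Summing over $k$, the Kullback--Leibler divergence between $S=1$ and $S=-1$ is at most $1/2$. So the sign of $\tilde f(x)$ differs from $S$ with probability at least $1/4$.

By Chebyshev's inequality, $\bar\zeta\ge\varepsilon/2$ except with probability $4/(m\varepsilon^2)$, which tends to zero. The average risk is therefore at least $\varepsilon^2/32$ for large $n$. \qed

\section{Concluding Remarks}\label{sec:con}

For H\"older, Sobolev and Besov classes of continuous functions, knowledge of the target distribution is worth at most a logarithmic factor once the design is given. This holds for each design and each target, and not only for the worst member of a family. Up to such a factor, weighting by the likelihood ratio and tuning on unlabelled target covariates cannot improve the worst-case conditional risk. Theorem~\ref{thm:lin} shows that for other classes information about the target can be worth a power of the sample size. Theorem~\ref{thm:p} shows that the classical adaptation over the whole Besov scale does not survive arbitrary covariate shift.

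The results have limits. We do not claim that the powers of $\log N$ are sharp. For $1<s<d/2$, we have compared $\hat f$ with the minimax risk given the covariates, but not with the risk of an oracle that knows their distributions. In that range our bound for the oracle risk uses $\hat f_\mu$, and hence the design measure. Classes with $s\le d/p$ or $p<1$ are not covered.

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Atoms and cut-offs}

Fix $A\ge1$. An \emph{atom of level $l$ at $k\in\mathbb Z^d$} is a $C^r$ function with two properties. It vanishes at distance more than $A2^{-l}$ from $2^{-l}k$, and its derivatives of order $i\le r$ are bounded by $A2^{li}$.

\begin{lemma}\label{lem:atom}
Let $g=\sum_{l\ge j}\sum_mb_{lm}\eta_{lm}$, where the $\eta_{lm}$ are atoms of level $l$, with at most $A$ of them at each $k$. Then, with $C$ depending also on $A$,
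\[
\|g\|_{[j]}\le C\sum_{l\ge j}2^{l\tau}\|(b_{lm})_m\|_p .
\]
Moreover, for every function $g$ with $\|g\|_{[j]}<\infty$:
\begin{itemize}
\item[(i)] $\|g\|_{[i]}\le C\|g\|_{[j]}$ for $0\le i\le j$;
\item[(ii)] $\|g\sum_{I\in\mcD_j}z_I\chi_I\|_{[j]}\le C\|g\|_{[j]}$ whenever all $|z_I|\le1$;
\item[(iii)] $\|(\sup_{I^*}|g|)_{I\in\mcD_j}\|_p\le C2^{-j\tau}\|g\|_{[j]}$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:atom}.}
For $j=0$, the first claim is the synthesis part of the atomic decomposition of $B^s_{p,1}$; see \citet{FJ} and \citet[Theorem 13.8]{Tri}. No moment conditions are needed because $s>0$ and $p\ge1$. The general case follows by dilation.

The expansion of $g$ that starts at level $j$ consists of atoms of levels at least $j$, which gives (i). Its terms remain atoms after multiplication by $\sum_Iz_I\chi_I$, which gives (ii). Each term meets a bounded number of the cubes $I^*$. So the left side of (iii) is at most $C(\|\alpha_j(g)\|_p+\sum_{l\ge j}\|c_l(g)\|_p)$, and (iii) follows. \qed

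\section{Empirical and population moduli}

\begin{lemma}\label{lem:emp}
Let $s\le1$ or $s\ge d/2$. With probability at least $1-N^{-2}$, the inequality $\Omega(\hat\mu,Q)\le CJ\,\Omega(\mu,Q)$ holds for all $Q$.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:emp}.}
Let $g$ be admissible for $\hat\mu$ at level $j$. The events used below do not depend on $g$.

\emph{Case (I): $s\ge d/2$.}
Let $\Psi(x)$ be the vector of basis functions of $V$, so that $\|\Psi(x)\|_2^2\le C_1J$. Put $\Sigma=\int\Psi\Psi^\top d\mu$, $\hat\Sigma=\int\Psi\Psi^\top d\hat\mu$ and $\lambda=C_2J^2$.

We use the matrix Chernoff inequality \citep[Theorem 1.1]{Tro}. Suppose independent positive semidefinite $M\times M$ matrices have norm at most $b$ and expectations summing to the identity. Then their sum has smallest eigenvalue at least $1/2$, except with probability $Me^{-1/(8b)}$.

Apply it to the matrices
\[
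(\Sigma+\lambda I)^{-1/2}\Psi(X_i)\Psi(X_i)^\top(\Sigma+\lambda I)^{-1/2},
\]
together with the deterministic matrix $\lambda(\Sigma+\lambda I)^{-1}$ split into small equal parts. Here $b=C_1J/\lambda$ and $M\le N^C$. For large $C_2$ we obtain $\Sigma\preceq2\hat\Sigma+\lambda I$ with probability at least $1-N^{-2}$.

For $I\in\mcD_j$, the function $\phi=\chi_Ig$ satisfies $\|\phi\|_{\hat\mu}\le1$ and, by Lemma~\ref{lem:atom}, $\|\phi\|_{[0]}\le C$. Its truncation $\phi_J\in V$ is within $C/N$ of $\phi$ on $[0,1]^d$. The space $V$ has at most $C2^{ld}$ basis functions of level $l$, and $\tau\ge d(1/2-1/p)_+$. So the coefficient vector of $\phi_J$ has Euclidean norm at most $C$. Therefore
\[
\|\phi_J\|_\mu^2\le2\|\phi_J\|_{\hat\mu}^2+C\lambda,
\]
and $\|\chi_Ig\|_\mu\le CJ$. Summing over neighbouring cubes gives $\|g\|_{\mu,I^*}\le CJ$. Thus $g/(CJ)$ is admissible for $\mu$.

\emph{Case (II): $s\le1$.}
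If $j\ge J$, then $|g|\le C/N$, and \eqref{eq:triv} suffices. So let $j<J$. By Chernoff's inequality, the following holds with probability at least $1-N^{-2}$. Every cube of level at most $J$ with $\mu(I^*)\ge C_3J$ satisfies $\hat\mu(I^*)\ge\mu(I^*)/2$.

For $I\in\mcD_l$ with $j\le l\le J$, let $o_I$ be the oscillation of $g$ on $I^*$. We first show that
\[
\|(o_I)_{I\in\mcD_l}\|_p\le C2^{-l\tau}.
\]
Consider the terms of level $i$ in the expansion of $g$ that starts at level $j$, and let $c$ be their coefficient sequence. If $i\le l$, they contribute at most $C2^{i-l}2^{(l-i)d/p}\|c\|_p$. If $i>l$, they contribute at most $C\|c\|_p$. Since $s\le1$, both bounds are at most $C2^{-l\tau}2^{i\tau}\|c\|_p$. Summing over $i$ proves the claim.

Put $b_I=C_4(J/\mu(I^*))^{1/2}$, with $C_4$ large. Then
\[
|g|\le o_I+b_I\qquad\text{on }I .
\]
If $\mu(I^*)<C_3J$, this holds because $g$ is bounded. Otherwise it holds because $\|g\|_{\hat\mu,I^*}\le1$, so that $|g|\le\hat\mu(I^*)^{-1/2}$ at some design point of $I^*$.

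Define $\beta_I=\min(b_I,\sup_{I^*}|g|)$ at level $j$. At levels $j<l\le J$, define $\beta_I=\min(b_I,o_{I'})$, where $I'$ is the parent of $I$. For $x\in[0,1]^d$, let $I_j\supset\dots\supset I_J$ be the cubes that contain $x$.

If $b_{I_j}>o_{I_j}$, then $|g(x)|\le2\beta_{I_j}$. Otherwise, let $l$ be the last level with $b_{I_l}\le o_{I_l}$. If $l<J$, then $|g(x)|\le2\beta_{I_{l+1}}$. If $l=J$, then $|g(x)|\le2o_{I_J}\le C/N$. Hence, on $[0,1]^d$,
\[
g^2\le C\sum_{l=j}^JG_l^2+CN^{-2},\qquad G_l=\sum_{I\in\mcD_l}\beta_I\chi_I .
\]
By Lemma~\ref{lem:atom} and the oscillation bound, $\|G_l\|_{[l]}\le C$. Since $\beta_I\le b_I$, we also have $\|G_l\|_{\mu,I^*}\le CJ^{1/2}$ for all $I\in\mcD_l$. So $G_l/(CJ^{1/2})$ is admissible for $\mu$. Together with \eqref{eq:triv}, this gives $\|g\|_Q^2\le CJ^2\,\Omega(\mu,Q)^2$. \qed

\end{document}
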